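\documentclass[10pt,letterpaper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[letterpaper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\title{Dope Matrices by Counting Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dope matrix of a polynomial $P$ at distinct points $\lambda_1,\dots,\lambda_m$ has a $1$ in position $(i,j)$ when $P^{(j)}(\lambda_i)=0$, and a $0$ there otherwise. Alon, Kravitz, and O'Bryant determined which $2$-row matrices arise in this way. We give a short proof of their theorem that uses only Rolle's Theorem and the fact that $n$ homogeneous linear equations in $n+1$ unknowns have a nonzero solution. One inequality gives both directions: to realize a matrix, we give $P$ so many roots between the two points that no unwanted derivative can vanish. The same idea shortens the proof of Bisain's extension to generic tuples.
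\end{abstract}

\section{Introduction}
Fix a tuple $\Lambda=(\lambda_1,\dots,\lambda_m)$ of distinct complex numbers. A nonzero polynomial $P\in\mathbb{C}[x]$ of degree $n$ has \emph{dope matrix} $D_P(\Lambda)=(\delta_{ij})_{i\in[1,m],j\in[0,n]}$, where $\delta_{ij}$ is $1$ if $\lambda_i$ is a root of the derivative $P^{(j)}$ and is $0$ if not. Matrices of this form, for any $P$ and $\Lambda$, are called \emph{dope}. For a $\{0,1\}$-matrix $D$ with columns indexed by $[0,n]$, we write $|D|$ for its number of $1$'s and $D_{\le d}$ for the submatrix formed by columns $0,\dots,d$.

The study of these patterns began with Nathanson~\cite{Nathanson}. Alon, Kravitz, and O'Bryant~\cite{AKO} showed that the $2$-row case is governed by the following condition, whose name we keep.
\begin{description}
\item[Condition T:] For every $k\in[0,n]$, the last $k+1$ columns together contain at most $k$ ones.
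\end{description}

\begin{theorem}[{\cite[Theorem 1]{AKO}}]\label{thm:main}
Let $\Lambda$ be any pair of distinct complex numbers. A $2\times(n+1)$ $\{0,1\}$-matrix equals $D_P(\Lambda)$ for some $P$ of degree $n$ if and only if it satisfies Condition T.
\end{theorem}

Our purpose is to give a simpler proof of Theorem~\ref{thm:main}. Take $\Lambda=(0,1)$. By Rolle's Theorem, the $1$'s of $D_P(\Lambda)$ and the roots of $P$ strictly between $0$ and $1$ together number at most $\deg(P)$. This shows at once that Condition T is necessary. To realize a matrix $D$, we impose the vanishing that $D$ asks for along with $n-|D|$ roots between $0$ and $1$, and the same inequality then leaves no room for anything else to vanish. Since these roots are arbitrary, we get slightly more than Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:roots}
Let $D$ be a $2\times(n+1)$ $\{0,1\}$-matrix satisfying Condition T, and let $S$ be any set of $n-|D|$ points of the open interval $(0,1)$. Exactly one monic polynomial $P$ of degree $n$ vanishes on $S$ and has $D_P(0,1)=D$. Its coefficients lie in $\mathbb{Q}(S)$, and it has no other roots in the interval.
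\end{corollary}

Call $\Lambda$ \emph{generic} if its entries are algebraically independent over $\mathbb{Q}$. With one further step, our argument also proves the following theorem of Bisain, which was conjectured in~\cite{AKO}.

\begin{theorem}[{\cite[Theorem 1.1]{Bisain}}]\label{thm:generic}
Let $m\ge2$, and let $\Lambda$ be a generic $m$-tuple. An $m\times(n+1)$ $\{0,1\}$-matrix equals $D_P(\Lambda)$ for some $P$ of degree $n$ if and only if it satisfies Condition T.
\end{theorem}

In Section~\ref{sec:related}, we compare our argument with earlier ones and identify its classical ingredients. In Section~\ref{sec:two-rows}, which relies on no other section, we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:roots}. In Section~\ref{sec:generic}, we prove Theorem~\ref{thm:generic}, and in Section~\ref{sec:open} we raise two questions.

\section{Some Related Work}\label{sec:related}

\subsection{Binomial Determinants}
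The proof of Theorem~\ref{thm:main} in~\cite{AKO} rests on the theorem of Gessel and Viennot~\cite{GV} that certain minors of Pascal's triangle are nonzero, which is proved by counting nonintersecting lattice paths. Bisain~\cite{Bisain} uses the same input. So does Li~\cite{Li} in his recent proof that, for real $P\neq0$, the polynomials $P(x)$ and $P(x+1)$ have at least $\deg(P)+2$ nonzero coefficients between them. This ``Pascal uncertainty principle'' is a restatement of the necessity of Condition T.

\subsection{Birkhoff Interpolation}
P\'olya~\cite{Polya} and Whittaker~\cite{Whittaker} determined which sets of $n+1$ derivative values at two points specify a polynomial of degree at most $n$. It is pointed out in~\cite{AKO} that this result can replace the Gessel--Viennot theorem (see also Kersey~\cite{Kersey}). Since P\'olya's theorem can be proved from Rolle's Theorem, this is the most elementary earlier route to Theorem~\ref{thm:main} that we know.

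Either input concerns square systems satisfying a list of inequalities on initial columns, and after proving it one must still bring the problem into that form. For necessity, one extracts a square system from a minimal counterexample and verifies the inequalities. For sufficiency, one pads the matrix with new columns, applies the nonsingularity theorem again in a higher degree, rules out extra $1$'s, and differentiates back down. We need neither a nonsingularity theorem nor these reductions, because Lemma~\ref{lem:rolle} below holds for every nonzero polynomial.

The lemma itself is classical in substance. It is a weak form of the Budan--Fourier Theorem, and tracking roots through successive derivatives is a standard technique in Birkhoff interpolation (see~\cite{LJR}). In particular, Schoenberg~\cite{Schoenberg} and Atkinson and Sharma~\cite{AS} extended P\'olya's theorem to problems with interior nodes. The observation that a sharp upper bound on the number of $1$'s excludes unwanted $1$'s comes from~\cite{AKO}. Our contribution is to reach the bound by adding interior roots, so that a single chain of inequalities determines both the degree and the dope matrix.

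\section{Two-Row Dope Matrices}\label{sec:two-rows}
The substitution $P(x)\mapsto P(\lambda_1+(\lambda_2-\lambda_1)x)$ is a degree-preserving linear bijection that carries dope matrices at $(\lambda_1,\lambda_2)$ to the same matrices at $(0,1)$. We may therefore take $\Lambda=(0,1)$, and we abbreviate $D_P(0,1)$ to $D_P$. Let $Z(P)$ be the number of distinct real roots of $P$ strictly between $0$ and $1$.

\begin{lemma}\label{lem:rolle}
Every nonzero $P\in\mathbb{C}[x]$ satisfies $Z(P)+|D_P|\le\deg(P)$.
\end{lemma}

\begin{proof}
Scale $P$ to be monic and replace each coefficient by its real part. This keeps the degree and every real root of every derivative, so we may assume that $P$ is real.

We induct on the degree; for constant $P$ both sides are $0$. Otherwise, let $c$ be the number of $1$'s in the first column of $D_P$. Then $P$ has $Z(P)+c$ distinct roots with $0\le x\le1$, so Rolle's Theorem gives $Z(P)+c\le Z(P')+1$. The other columns of $D_P$ form $D_{P'}$, and hence
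$$Z(P)+|D_P|=Z(P)+c+|D_{P'}|\le Z(P')+|D_{P'}|+1\le\deg(P),$$
as desired.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $P$ has degree $n$, then the last $k+1$ columns of $D_P$ form the dope matrix of $P^{(n-k)}$, which has degree $k$. By Lemma~\ref{lem:rolle}, they contain at most $k$ ones.

Conversely, suppose that $D=(\delta_{ij})$ satisfies Condition T. Then $|D|\le n$, so we can choose a set $S$ of $n-|D|$ points strictly between $0$ and $1$. The requirements
\begin{equation}\label{eq:system}
P^{(j)}(\lambda_i)=0\quad\text{whenever }\delta_{ij}=1,\qquad\qquad P(s)=0\quad\text{for all }s\in S
\end{equation}
are $n$ homogeneous linear equations, so they have a nonzero solution $P$ of some degree $d\le n$. Every $1$ of $D_{\le d}$ is a $1$ of $D_P$, and Lemma~\ref{lem:rolle} gives
\begin{equation}\label{eq:chain}
|D_{\le d}|\le|D_P|\le d-|S|=|D|-(n-d).
\end{equation}
Thus the last $n-d$ columns of $D$ contain at least $n-d$ ones, which Condition T forbids unless $d=n$. Now~\eqref{eq:chain} reads $|D|\le|D_P|\le|D|$, so $D_P=D$.
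\end{proof}

The corollary can be read off from this proof.

\begin{proof}[Proof of Corollary~\ref{cor:roots}]
The system~\eqref{eq:system} has coefficients in $\mathbb{Q}(S)$, so it has a monic solution of degree at most $n$ over that field. We showed that every nonzero solution of degree at most $n$ has degree exactly $n$ and dope matrix $D$. The difference of two such monic solutions is a solution with no $x^n$ term, so it is zero. Finally, Lemma~\ref{lem:rolle} gives $Z(P)\le n-|D|=|S|$.
\end{proof}

As noted in~\cite{AKO}, Theorem~\ref{thm:main} holds over every field of characteristic $0$, and our proof covers this as well. For sufficiency, choose $S\subseteq\mathbb{Q}$. For necessity, let $P$ be monic, and apply to its coefficients a $\mathbb{Q}$-linear map from their span to $\mathbb{Q}$ that fixes $1$. This keeps the degree and every $1$ of $D_P$, so Lemma~\ref{lem:rolle} again gives $|D_P|\le\deg(P)$.

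\section{Generic Tuples}\label{sec:generic}
For an $m\times(n+1)$ $\{0,1\}$-matrix $D=(\delta_{ij})$, let $V(D,\Lambda)$ be the space of complex polynomials $P$ of degree at most $n$ such that $P^{(j)}(\lambda_i)=0$ whenever $\delta_{ij}=1$. Its elements of degree at most $d$ form the space $V(D_{\le d},\Lambda)$.

We first extend Lemma~\ref{lem:rolle} to these spaces. Degenerating the nodes to reach the two-point case is a known method, used in~\cite{Bisain} and, much earlier, in the study of Birkhoff interpolation at generic nodes (see Ferguson~\cite{Ferguson} and~\cite[Chapters 3 and 4]{LJR}). Working with an inequality spares us from computing the row that results when several nodes merge.

\begin{proposition}\label{prop:spaces}
Let $\Lambda$ be a pair of distinct complex numbers, or a generic $m$-tuple with $m\ge3$. If $V(D,\Lambda)\ne0$, then there is some $d\in[0,n]$ such that
$$\dim V(D,\Lambda)+|D_{\le d}|\le d+1.$$
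\end{proposition}

\begin{proof}
Put $r=\dim V(D,\Lambda)$, and induct on $m$. For $m=2$, we may take $\Lambda=(0,1)$. Some nonzero $P\in V(D,\Lambda)$ vanishes at $r-1$ chosen points strictly between $0$ and $1$, and Lemma~\ref{lem:rolle} gives the claim with $d=\deg(P)$.

Now let $m\ge3$. Let $A$ consist of the first $m-1$ rows of $D$, and set
$$\Lambda'=(\lambda_1,\dots,\lambda_{m-1}),\qquad K=\mathbb{Q}(\Lambda'),\qquad t=\lambda_m,\qquad H=\{j:\delta_{mj}=1\}.$$
The space $V(A,\Lambda')$ is defined by equations over $K$. By Gaussian elimination, it has a basis $(Q_g)_{g\in G}$, where $G\subseteq[0,n]$ and each $Q_g\in K[x]$ is monic of degree $g$. Let $E$ be the $2\times(n+1)$ matrix whose first row has its $1$'s on $[0,n]\setminus G$ and whose second row has its $1$'s on $H$. Expanding in the $Q_g$'s and in the $x^g$'s, respectively, identifies $V(D,\Lambda)$ and $V(E,(0,1))$ with the kernels of
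$$M=\big(Q_g^{(j)}(t)\big)_{j\in H,\,g\in G}\qquad\text{and}\qquad N=\big(g(g-1)\cdots(g-j+1)\big)_{j\in H,\,g\in G}.$$
Multiply row $j$ of $M$ by $t^j$ and column $g$ by $t^{-g}$. Each entry becomes a polynomial in $1/t$ over $K$ whose constant term is the corresponding entry of $N$. Since $1/t$ is transcendental over $K$, every nonzero minor of $N$ yields a nonzero minor of $M$. Hence $\dim V(E,(0,1))\ge r>0$.

The case $m=2$ now provides $e\in[0,n]$ with $r+|E_{\le e}|\le e+1$, that is,
$$r+|H\cap[0,e]|\le|G\cap[0,e]|=\dim V(A_{\le e},\Lambda').$$
The space on the right is therefore nonzero, and the induction hypothesis provides $d\in[0,e]$ with
$$\dim V(A_{\le e},\Lambda')+|A_{\le d}|\le d+1.$$
Adding these inequalities finishes the proof, since $|D_{\le d}|\le|A_{\le d}|+|H\cap[0,e]|$.
\end{proof}

We can now argue as in Section~\ref{sec:two-rows}, with new generic points in place of interior roots.

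\begin{proof}[Proof of Theorem~\ref{thm:generic}]
We claim that for every generic $\Lambda$ with at least two entries and every nonzero $P$,
\begin{equation}\label{eq:generic}
|D_P(\Lambda)|\le\deg(P).
\end{equation}
Induct on $n=\deg(P)$, and put $D=D_P(\Lambda)$. Since $P\in V(D,\Lambda)$, Proposition~\ref{prop:spaces} gives $d\in[0,n]$ with $|D_{\le d}|\le d$. If $d=n$, we are done. If $d<n$, the remaining columns form the dope matrix of $P^{(d+1)}$, so they contain at most $n-d-1$ ones. This proves~\eqref{eq:generic}, and applying it to the derivatives of $P$ shows that Condition T is necessary.

Conversely, let $D$ satisfy Condition T, and extend $\Lambda$ to a longer generic tuple by a set $S$ of $n-|D|$ new points. The system~\eqref{eq:system} has a nonzero solution $P$ of some degree $d\le n$. Applying~\eqref{eq:generic} to the longer tuple gives $|D_P(\Lambda)|+|S|\le d$. So~\eqref{eq:chain} holds with $D_P(\Lambda)$ in place of $D_P$, and as before it forces $d=n$ and $D_P(\Lambda)=D$.
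\end{proof}

\section{Open Problems}\label{sec:open}
Our proof uses the ordering of the real numbers, and no proof can rely only on the invertibility of $n!$. Indeed, $P(x)=x^4-4x^3+8x$ satisfies $P(0)=P'(1)=P''(0)=P'''(1)=0$ and $P(1)=5$, so in characteristic $5$ its dope matrix has five $1$'s and violates Condition T.

\begin{problem}
Given $n$, for which primes $p>n$ does Theorem~\ref{thm:main} hold over $\overline{\mathbb{F}}_p$?
\end{problem}

Alon, Kravitz, and O'Bryant also proposed recording the signs of the values $P^{(j)}(\lambda_i)$ for real $P$ and $\Lambda$. The full Budan--Fourier Theorem restricts these signs, much as Lemma~\ref{lem:rolle} restricts the zeros. Can one realize every $2$-row sign pattern that it permits by prescribing suitable extra roots?

\end{document}
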